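\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\DeclareMathOperator{\lk}{lk}

\title{Where could the logarithm in the number of $n$-vertex spheres come from?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $d$-sphere has between $2^{\Omega(n^k)}$ and $2^{O(n^k\log n)}$ triangulations with $n$ vertices, where $k=\lceil d/2\rceil$. For $d\geq5$ we remove the logarithm, for every closed $d$-manifold, under a condition on vertex links that all smooth triangulations satisfy. We do not settle the unrestricted problem, but we reduce it, in all dimensions at once, to counting homology $4$-spheres.
\end{abstract}

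\maketitle

\section{Introduction}

Fix $d\geq3$ and put $k=\lceil d/2\rceil$. Kalai \cite{Kalai} showed that the $d$-sphere has at most $2^{O(n^k\log n)}$ triangulations with $n$ vertices, and that it has at least $2^{\Omega(n^k)}$ when $d$ is even. For $d=3$, the lower bound of Pfeifle and Ziegler \cite{PZ} was raised to $2^{\Omega(n^2)}$ by Nevo and Wilson \cite{NW}, and Nevo, Santos and Wilson \cite{NSW} obtained $2^{\Omega(n^k)}$ for all odd $d$. What is left is the factor $\log n$.

Call a class of complexes \emph{exponential} if, for some constant $C$, it contains at most $C^N$ isomorphism types with at most $N$ facets. The logarithm would disappear if the triangulations of $S^d$ formed an exponential class. Whether they do is a question of Gromov \cite{Gromov}; see \cite{DP} for a recent account in dimension $3$. Two important subclasses are known to be exponential: the locally constructible spheres, which include the shellable ones \cite{DJ,BZ}, and the geodesic triangulations of the round sphere \cite{AB}. We call a sphere \emph{standard} if it belongs to one of these two classes. In particular, there are $2^{\Theta(n^k)}$ shellable $d$-spheres with $n$ vertices \cite{Yang}.

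Being standard is a global condition. Our first result is that, from dimension $5$ on, a local condition is enough. The argument is short and elementary:
\begin{itemize}
\item Describe the link of every vertex up to isomorphism. If the links are standard, this takes $O(1)$ bits per facet.
\item Name the vertices of every link. This takes $O(\log n)$ bits per \emph{edge}.
\item There are $O(n^k)$ facets but only $O(n^2)$ edges, so for $k\geq3$ the names cost nothing to leading order.
\end{itemize}

Say that a triangulated $d$-manifold with $n$ vertices is \emph{tame} if all but at most $n^k/\log n$ of its facets have a vertex whose link is standard. Every smooth triangulation, in the sense of Whitehead, is tame, because the derivative at a vertex realizes its link geodesically in the unit tangent sphere.

\begin{thm}\label{t:tame}
Let $d\geq5$, and let $M$ be a closed connected triangulable $d$-manifold. Then $M$ has $2^{\Theta(n^k)}$ tame triangulations with $n$ vertices. In particular, it has at most $2^{O(n^k)}$ smooth ones. For odd $d$, the same bounds hold for all closed connected $d$-manifolds taken together.
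\end{thm}

Using links of larger faces, we find that the vertex problem in dimension $d$ needs Gromov's question only in about half that dimension.

\begin{thm}\label{t:half}
Let $d\geq5$. If the PL triangulations of $S^{\lfloor d/2\rfloor+2}$ form an exponential class, then every closed connected PL $d$-manifold has $2^{\Theta(n^k)}$ PL triangulations with $n$ vertices.
\end{thm}

If homology spheres are admitted, dimension $4$ governs all the others. For a field $\F$ and an integer $D$, let $\G(\F,D)$ be the class of connected simple graphs of maximum degree at most $D$ whose cycle space over $\F$ is spanned by a family of cycles passing through each edge at most $D$ times. Graphs are counted by their number of vertices.

\begin{thm}\label{t:four}
For every field $\F$ the following are equivalent.
\begin{enumerate}
\item[(a)] The PL triangulated closed $4$-manifolds with the $\F$-homology of $S^4$ form an exponential class.
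\item[(b)] For every $D$, the class $\G(\F,D)$ is exponential.
\item[(c)] For every $d\geq2$ and $b\geq 0$, the triangulations, PL or not, of closed connected $d$-manifolds $M$ with $\dim H_1(M;\F)\leq b$ form an exponential class.
\end{enumerate}
\end{thm}

The proof of (a)$\Rightarrow$(b) thickens a $2$-complex by handles. This is a classical device, used with bounded geometry for instance in \cite{FH}.

\begin{cor}\label{c:all}
If \textup{(a)} holds for a single field, then every closed connected triangulable manifold of dimension $d\geq3$ has $2^{\Theta(n^k)}$ triangulations with $n$ vertices. If \textup{(a)} holds for $\F=\Q$, then a finitely presented group whose finite index subgroups all have finite abelianization has at most $2^{O(N)}$ subgroups of index $N$.
\end{cor}

These results fall short of a solution of Kalai's problem. We do not remove the logarithm for all triangulations in any dimension, we prove nothing unconditional for $d=3,4$, and we leave open whether (a)--(c) are true. The second part of Corollary~\ref{c:all}, which applies to all finitely presented groups with property~(T), indicates what a proof of (a) would have to accomplish.

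\section{Preliminaries}

We refer to \cite{Munkres} for simplicial complexes and to \cite{RS} for PL topology. A face is identified with its vertex set, $\lk\sigma$ is the link of $\sigma$, and $[n]=\{1,\dots,n\}$. Implied constants may depend on everything except $n$ and $N$. The \emph{dual graph} of a pure complex has the facets as vertices, two of them being adjacent when they share a ridge.

We use the following known results.

\begin{lemma}[\cite{BZ,AB}]\label{l:standard}
In each fixed dimension, the standard spheres form an exponential class. Every shellable sphere is standard.
\end{lemma}

\begin{lemma}[\cite{Kalai,Lee,NSW,Yang}]\label{l:shell}
For $d\geq3$ there are $2^{\Omega(n^k)}$ pairwise non-isomorphic shellable $d$-spheres with $n$ vertices.
\end{lemma}

Recall also that shellable spheres are PL, and that their links are shellable. The next lemma is the argument behind Kalai's upper bound, applied to manifolds.

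\begin{lemma}\label{l:facets}
A triangulation of a closed $d$-manifold $M$ with $n$ vertices has $O(n^k+|\chi(M)|)$ facets, with a constant depending only on $d$. For odd $d$ it has $O(n^k)$ facets.
\end{lemma}

\begin{proof}
The number of facets is $h_0+\dots+h_{d+1}$. Each $h_i$ is a fixed linear combination of the numbers of faces with at most $i$ vertices, so $|h_i|=O(n^i)$. Klee's form of the Dehn--Sommerville relations \cite{Klee} reads
\[
h_{d+1-i}-h_i=(-1)^i\binom{d+1}{i}\bigl(\chi(M)-\chi(S^d)\bigr).
\]
Since $\min(i,d+1-i)\leq k$, the first claim follows. For odd $d$ we have $\chi(M)=0$.
\end{proof}

\section{Counting by links}

We begin with the upper bound, which uses no topology.

\begin{lemma}\label{l:links}
Let $1\leq j\leq d$, and let $\E$ be an exponential class of $(d-j)$-dimensional complexes. Consider the pure $d$-complexes on $[n]$ with at most $N$ facets, all but at most $B$ of which contain a face $\sigma$ with $|\sigma|=j$ and $\lk\sigma\in\E$. Their number is at most
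\[
2^{O(N+(n^{j+1}+B)\log n)}.
\]
\end{lemma}

\begin{proof}
Let $C$ be the constant of $\E$. Given such a complex $X$, we record the following data.

First, we record the set $S$ of faces $\sigma$ with $|\sigma|=j$ and $\lk\sigma\in\E$, and the number $N_\sigma$ of facets of each of these links. There are at most $(n^{d+1}+1)^{n^j}$ possibilities.

Second, we record the isomorphism type of $\lk\sigma$ for each $\sigma\in S$. Every facet of $X$ has $\binom{d+1}{j}$ faces of size $j$, so $\sum_\sigma N_\sigma\leq\binom{d+1}{j}N$. Hence there are at most $C^{\binom{d+1}{j}N}$ possibilities.

Third, for each $\sigma\in S$ we take a fixed representative of this isomorphism type and record which element of $[n]$ each of its vertices is. A link has at most $n$ vertices, so there are at most $(n^n)^{n^j}$ possibilities.

These data determine all facets of $X$ that contain a member of $S$. Finally we list the other facets, in one of at most $(n^{d+1}+1)^B$ ways. This determines $X$, and the product of the four bounds is as claimed.
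\end{proof}

The lower bound passes from spheres to all manifolds by connected sum.

\begin{lemma}\label{l:lower}
Let $d\geq3$, and let $X_0$ be a triangulation of a closed connected $d$-manifold $M$. Then $M$ has $2^{\Omega(n^k)}$ tame triangulations with $n$ vertices. They may be chosen PL homeomorphic to $X_0$.
\end{lemma}

\begin{proof}
Let $X_0$ have $n_0$ vertices, and let $\Sigma$ be a shellable $d$-sphere with $n-n_0+d+1$ vertices. Delete one facet from $X_0$ and one from $\Sigma$, and identify their boundaries. The resulting complex $X$ has $n$ vertices. It is PL homeomorphic to $X_0$, because a simplex has been replaced by a PL ball with the same boundary.

A vertex of $X$ outside $X_0$ has the same link as in $\Sigma$, and this link is shellable. At most $\binom{n_0}{d+1}$ facets of $X$ contain no such vertex. Thus $X$ is tame for large $n$.

To recover $\Sigma$ from $X$, take the subcomplex induced on the vertices of $\Sigma$ and restore the deleted facet. So at most $2^nn^{d+1}$ types of $\Sigma$ give the same type of $X$, and Lemma~\ref{l:shell} completes the proof.
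\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tame}]
Apply Lemma~\ref{l:links} with $j=1$, $B=n^k/\log n$, and $\E$ the class of standard $(d-1)$-spheres. By Lemma~\ref{l:facets} we may take $N=O(n^k)$, uniformly in $M$ if $d$ is odd. We obtain at most $2^{O(n^k+n^2\log n)}$ tame triangulations, which is $2^{O(n^k)}$ because $k\geq3$. The lower bound is Lemma~\ref{l:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:half}]
Take $j=k-2\geq1$. In a PL triangulation, the link of a face with $j$ vertices is a PL sphere of dimension $d-k+2=\lfloor d/2\rfloor+2$. Lemmas~\ref{l:facets} and~\ref{l:links}, with $B=0$, give at most $2^{O(n^k+n^{k-1}\log n)}=2^{O(n^k)}$ triangulations. The lower bound is again Lemma~\ref{l:lower}.
\end{proof}

Any other exponential class of links may be added to the standard spheres without changing these proofs.

\section{Reduction to dimension four}

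We first pass from manifolds to graphs.

\begin{lemma}\label{l:dual}
Let $X$ triangulate a closed connected $d$-manifold $M$, where $d\geq2$ and $\dim H_1(M;\F)\leq b$. Then the dual graph of $X$ belongs to $\G(\F,d+b+1)$. Moreover, a given graph with $N$ vertices is the dual graph of at most $2^{O(N)}$ triangulated closed connected $d$-manifolds.
\end{lemma}

\begin{proof}
The dual graph $G$ is simple, connected and $(d+1)$-regular. The link of a $(d-2)$-face is a circle, so the facets containing that face form a cycle of $G$. Each edge of $G$ lies on exactly $d$ of these cycles.

The graph $G$ is the $1$-skeleton of the dual block decomposition of $X$, and these cycles bound its $2$-dimensional blocks. The dual blocks compute the homology of $M$, whether or not $X$ is PL \cite[\S64]{Munkres}. Hence these cycles span a subspace of codimension at most $b$ in the cycle space of $G$. Adding at most $b$ further cycles gives a spanning family that passes through each edge at most $d+b$ times.

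For the second claim, order the vertices of each facet, and record for each edge of $G$ which ridges of the two facets are identified, and by which bijection. There are $O(1)$ choices per edge. In a triangulated manifold, the facets containing a given face are connected to each other through ridges containing that face. So $X$ is the result of gluing $N$ disjoint simplices according to these data.
\end{proof}

We now go back from graphs to manifolds, this time in dimension $4$.

\begin{lemma}\label{l:thick}
Let $G\in\G(\F,D)$ have $N\geq2$ vertices. There is a PL triangulated closed $4$-manifold $X$ with $O(N)$ facets and the $\F$-homology of $S^4$, together with a $3$-coloring of its facets, from which $G$ can be recovered up to isomorphism.
\end{lemma}

\begin{proof}
From the spanning family of cycles choose a basis $\mathcal C$ of the cycle space. Its total length is at most $D^2N/2$. Attaching a disk to $G$ along each member of $\mathcal C$ gives a $2$-complex $Z$ with the $\F$-homology of a point. We thicken $Z$ to an oriented $5$-manifold $W$, and take $X=\partial W$.

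\emph{Edges and cycles.} Fix a simplicial $4$-ball $E$ with $D$ pairwise disjoint marked tetrahedra in its boundary. For each edge $e$ of $G$ take a copy $e\times E$ of the product of an interval with $E$. For each $\gamma\in\mathcal C$ of length $\ell$ take the product $P_\gamma\times\Delta^3$. Here $\Delta^3$ is a tetrahedron, and $P_\gamma$ is a $2\ell$-gon whose sides correspond alternately to the edges and to the vertices of $\gamma$. Orient all these $5$-balls arbitrarily.

If a side $s$ of $P_\gamma$ corresponds to the edge $e$, glue $s\times\Delta^3$ to $e\times T$, where $T$ is a marked tetrahedron of $E$. Different cycles through $e$ use different tetrahedra, which is possible because there are at most $D$ such cycles. The gluing map is the product of the natural identification of $s$ with $e$ and a simplicial isomorphism $\Delta^3\to T$. We choose the parity of this isomorphism so that the orientations of the two balls are compatible. The regions glued are pairwise disjoint, so the result is an oriented PL $5$-manifold $W_0$ with boundary.

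\emph{Vertices.} For a vertex $v$ of $G$, let $Y_v\subset\partial W_0$ be the union of the balls $\{v\}\times E\subset e\times E$, for the edges $e$ at $v$, and of the balls $s\times\Delta^3$, for the polygon sides $s$ corresponding to $v$. The sets $Y_v$ are pairwise disjoint. Each is an oriented $4$-manifold made of at most $D$ handles of index $0$ and at most $D^2$ handles of index $1$.

Every component of $Y_v$ is therefore a ball or a boundary connected sum of copies of $S^1\times B^3$. It embeds in $S^4$, with either orientation, as a regular neighborhood of a graph. Placing the components in disjoint balls, we embed $Y_v$ in the boundary of an oriented $5$-ball $B_v$ so that the orientations of $B_v$ and $W_0$ are compatible. The closure $R_v$ of $\partial B_v\setminus Y_v$ is connected. Let $W$ be obtained by attaching each $B_v$ to $W_0$ along $Y_v$.

\emph{Homology.} The balls $B_v$, $e\times E$ and $P_\gamma\times\Delta^3$ are the handles of index $0$, $1$ and $2$ of a handle decomposition of $W$, and they are attached as the cells of $Z$ are. Hence $W$ has the $\F$-homology of a point. As $W$ is oriented, Lefschetz duality shows that $H_i(W,\partial W;\F)$ is $\F$ for $i=5$ and vanishes otherwise. By the exact sequence of the pair, $\partial W$ has the $\F$-homology of $S^4$.

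\emph{Triangulation.} The products of faces make $W_0$ a regular cell complex. Its barycentric subdivision has $O(1)$ simplices in each $e\times E$ and $O(\ell)$ simplices in each $P_\gamma\times\Delta^3$, hence $O(N)$ in all. In this subdivision the oriented complexes $Y_v$ have bounded size, so they fall into a finite list of isomorphism types that depends only on $D$.

For each type fix, once and for all, an embedding as above and a PL triangulation of $R_v$ extending that of $\partial R_v=\partial Y_v$. Such an extension exists by \cite{Armstrong}. After stellar subdivisions of interior faces we may assume that $\partial R_v$ is an induced subcomplex of $R_v$. The pieces then fit together into a PL triangulation $X$ of $\partial W$ with $O(N)$ facets.

\emph{Recovering the graph.} The manifold $\partial W$ is the union of three kinds of pieces:
\begin{itemize}
\item the sets $R_v$;
\item the sets $e\times A_e$, where $A_e$ is $\partial E$ with the interiors of the tetrahedra used at $e$ removed;
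\item the sets $P_\gamma\times\partial\Delta^3$.
\end{itemize}
Color each facet of $X$ by the kind of piece containing it. The pieces of the first kind are connected and pairwise disjoint, and so are those of the second kind. They are therefore the connected components of the first two color classes. Finally, $e\times A_e$ meets $R_v$ exactly when $v$ is an endpoint of $e$. This determines $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:four}]
Lemma~\ref{l:dual} gives (b)$\Rightarrow$(c), and (a) is a special case of (c). Assume (a), with constant $C$. By Lemma~\ref{l:thick}, there is a constant $c$ depending only on $D$ such that every graph in $\G(\F,D)$ with at least $2$ and at most $N$ vertices is determined by a $3$-colored homology $4$-sphere with at most $cN$ facets. There are at most $(3C)^{cN}$ of these, which proves (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:all}]
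The first statement follows from (c) and Lemmas~\ref{l:facets} and~\ref{l:lower}.

For the second, fix a finite presentation of the group. A subgroup $H$ of index $N$ corresponds to a pointed $N$-sheeted cover of the presentation complex, and by assumption this cover has no first homology over $\Q$. Subdivide each edge of the cover into three, so that its $1$-skeleton becomes a simple graph $G$ with $O(N)$ vertices and bounded degree.

The lifts of the relators are closed walks that span the rational cycle space of $G$ and together traverse each edge a bounded number of times. After splitting them into cycles we see that $G\in\G(\Q,D)$, where $D$ depends only on the presentation. By (b) there are $2^{O(N)}$ possibilities for $G$. The subgroup $H$ is determined by $G$, a marking of the original vertices, an orientation and a generator label on each edge, and a base point. These additional data can be chosen in $2^{O(N)}$ ways.
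\end{proof}

\end{document}
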